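\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\text{\textup{-}}}
\DeclareMathOperator{\adr}{adr}
\DeclareMathOperator{\tar}{tar}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{porism}[theorem]{Porism}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The growth rates of generalised pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Claesson showed that avoiding one or two generalised patterns of
  length three leads to sequences as different as the Catalan, the
  involution and the Bell numbers. We study the number $a_n$ of
  permutations avoiding an arbitrary finite set of generalised
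  patterns. If no pattern has more than $d\geq2$ letters in a row
  without a dash, then $a_n^{1/n}$ is either of order $n$ or
  $O(n/(\log n)^{1/(d-1)})$, and this is best possible for every $d$.
  There is no other gap: a regular, efficiently computable function
  $g\geq1$ is the order of $a_n^{1/n}$ for some finite set of patterns
  if and only if it is of order $n$ or is $O(n/(\log n)^\varepsilon)$
  for some $\varepsilon>0$. We also characterise the real numbers
  $\alpha$ for which $a_n=(n!)^{\alpha+o(1)}$ is possible, and show that
  the Stanley--Wilf property is undecidable for finite sets of
  generalised patterns.
\end{abstract}

\maketitle

\section{Introduction}

For a set $P$ of patterns, let $\sym_n(P)$ be the set of permutations
of $[n]=\{1,\ldots,n\}$ that avoid every member of $P$, and put
$$\gamma_P(n)=|\sym_n(P)|^{1/n}.$$
If $P$ contains a classical pattern then $\gamma_P$ is bounded. This
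is the Stanley--Wilf conjecture, proved by Marcus and Tardos
\cite{MaTa04}. The generalised (or vincular) patterns of Babson and
Steingr\'{\i}msson \cite{BaSt00}, in which letters not separated by a
dash must be matched to neighbouring letters, behave differently. In
\cite{Cl01} Claesson counted the permutations avoiding any one pattern
with three letters and one dash, and some pairs of such patterns. He
found that $(b\dd ac)$ gives the Catalan numbers, that
$\{a\dd bc,a\dd cb\}$ gives the number of involutions, and that
$(a\dd bc)$ gives the Bell numbers $B_n$. In these three cases
$\gamma_P(n)$ has order $1$, $\sqrt n$ and $n/\log n$.

The remaining sets of such patterns were enumerated in
\cite{ClMa05,BeFePi05,BePe07}, and much is now known about single
patterns of length four \cite{BaSh15,BeBr26}. The work closest to ours
is that of Elizalde \cite{El06}. He showed that $\gamma_P(n)$ has order
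$n$ for a single pattern with three letters in a row without a dash,
and gave bounds for some other patterns. In \cite{El07} he studied
several sets of patterns with the aim of understanding which
asymptotic behaviours are possible. In his survey \cite{St10}
Steingr\'{\i}msson asked which generalised patterns obey the
Stanley--Wilf bound.

We consider the question of possible behaviours for all finite sets of
patterns. Write $f\asymp g$ if $f(n)/g(n)$ lies between two positive
constants for all large $n$. The \emph{width} of $P$ is the largest
number of letters in a row without a dash in a member of $P$. Our
first result is that there is a gap below factorial growth.

\begin{theorem}\label{gap}
  Let $d\geq2$, and let $P$ be a finite set of patterns of width at
  most $d$. Then either $\gamma_P(n)\asymp n$ or
  $$\gamma_P(n)=O\bigl(n/(\log n)^{1/(d-1)}\bigr).$$
  For every $d\geq 2$ some finite set of width $d$ attains this bound.
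\end{theorem}

Thus, up to an exponential factor, the Bell numbers found by Claesson
are the largest counting sequence short of factorial growth for any
finite set of patterns of width two.

Our second result is that there is no other gap. Call a function $g$
from the positive integers to $[1,\infty)$ \emph{regular} if
\begin{itemize}
\item[(a)] $g(n)/n$ is non-increasing;
\item[(b)] $g(n)=O(g(2n))$;
\item[(c)] some integer-valued $G$ with $g\leq G=O(g)$ can be computed
  in time polynomial in $\log n$.
\end{itemize}
Condition (a) reflects the inequality
$|\sym_{kn}(P)|/(kn)!\leq(|\sym_n(P)|/n!)^k$, which holds because
segments of a $P$-avoiding permutation avoid $P$. Condition (b) holds
for every non-decreasing $g$. Some condition like (c) is needed, as
there are only countably many finite sets of patterns.

\begin{theorem}\label{main}
  Let $g$ be regular. There is a finite set $P$ of generalised
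  patterns with $\gamma_P\asymp g$ if and only if $g(n)\asymp n$ or
  $g(n)=O(n/(\log n)^\varepsilon)$ for some $\varepsilon>0$.
\end{theorem}

For instance, $\log\log n$, $2^{\sqrt{\log n}}$, $n^{1/\sqrt2}$ and
$n/(\log n)^{1/100}$ all occur, while $n/\log\log n$ does not. We
divide the finite sets of patterns into two classes in
Section~\ref{classes}, and both theorems follow from the results in
this table.
$$
\begin{array}{l|l|l}
  P & \gamma_P(n) & \text{Reference}\\ \hline
  \text{class one} & \asymp n & \text{Proposition~\ref{one}}\\
  \text{class two, width}\leq d & O(n/(\log n)^{1/(d-1)})
    & \text{Proposition~\ref{two}}\\
  \text{an explicit set of width } d & \asymp n/(\log n)^{1/(d-1)}
    & \text{Proposition~\ref{sharp}}\\
  \text{a set constructed from } g & \asymp g(n)
    & \text{Proposition~\ref{realise}}
\end{array}
$$
We then determine, with no regularity assumption, the possible lower
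and upper limits of $\log|\sym_n(P)|/\log n!$. We also show that
$\gamma_P$ can tend to infinity as slowly as any given computable
function, and that no algorithm can tell exponential from factorial
growth. The sets we construct are large and their width depends on
$g$; we do not determine all the rates that occur for a fixed width.

Computations have been embedded in pattern avoidance before.
Garrabrant and Pak \cite{GaPa15} used classical patterns to simulate
automata in the parity of $|\sym_n(P)|$. Theorem~\ref{main} and its
corollaries are in the spirit of the results of Hochman and
Meyerovitch \cite{HoMe10,Me11} on the growth of multidimensional
shifts of finite type.

\section{Preliminaries}\label{prel}

A \emph{subword} of a word is a subsequence of it, and a
\emph{segment} is a subword occupying consecutive positions. A
\emph{pattern} is a non-empty word of distinct letters from an ordered
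alphabet $a<b<c<\cdots$, with dashes between some neighbouring
letters. The dashes cut the pattern into \emph{blocks}. Let $p$ be a
pattern and $\pi$ a word of distinct real numbers. A
\emph{$p$-subword} of $\pi$ is a subword whose letters are in the same
relative order as those of $p$, and in which the letters matched to
each block form a segment of $\pi$. If there is none, then $\pi$
\emph{avoids} $p$.

We write $\log$ for the logarithm to base two. We shall use Claesson's
result $|\sym_n(a\dd bc)|=B_n$ from \cite{Cl01}, and the classical
estimate $(B_n/n!)^{1/n}\asymp1/\log n$. Three further notions are
described below.

\subsection*{Refinements}

A permutation $\pi$ of $[n]$ \emph{refines} a word $z_1\cdots z_n$
over an ordered alphabet if $z_i<z_j$ implies $\pi(i)<\pi(j)$. If the
alphabet has $q$ letters, and they occur $n_1,\ldots,n_q$ times, then
the number of refinements is
\begin{equation}\label{refine}
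  n_1!\cdots n_q!\geq n!/q^n.
\end{equation}

\subsection*{Elementary conditions}

A \emph{configuration} in a permutation is a tuple of segments, which
may overlap. Its \emph{type} records the lengths of the segments and
how their letters compare, both in position and in value. A condition
on permutations is \emph{elementary} if it amounts to forbidding
finitely many types.

Every elementary condition is equivalent to avoiding a finite set of
patterns. Indeed, given a type, list its letters in order of position,
and put a dash between two successive letters unless they are
neighbours in one of the segments. A permutation contains the
resulting pattern exactly when it has a configuration of that type.

In particular, for finite sets $P'$ and $P''$ there is a finite set
$P$ with
\begin{equation}\label{union}
  \sym_n(P)=\sym_n(P')\cup\sym_n(P'')\quad\text{for all }n.
\end{equation}
To obtain it, forbid all configurations made up of the blocks of a
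$p'$-subword and the blocks of a $p''$-subword, where $p'\in P'$ and
$p''\in P''$.

\subsection*{Certificates}

Let $\Sigma$ be a finite alphabet in which some symbols are called
\emph{initial} and some are called \emph{starred}, and let
$R\subseteq\Sigma^4$. A \emph{certificate} of length $T$ and
\emph{shift} $w$, where $0\leq w<T$, is a map $u:\Z_T\to\Sigma$ such
that $u(t)$ is initial exactly when $t=0$, and
$$\bigl(u(t),u(t+1),u(t+w),u(t+w+1)\bigr)\in R
  \quad\text{for all }t\in\Z_T.$$

\begin{lemma}\label{cert}
  Let $\Phi(w,L)$ be a property of pairs of positive integers that a
  one-tape Turing machine decides in $O((L+\log w)^c)$ steps, given
  $w$ in binary and $L$ in unary on two tracks. From the machine one
  can construct $(\Sigma,R)$ with the following properties.
  \begin{itemize}
  \item[(i)] A certificate with shift $w$ has length $w^2$. Its
    starred positions are $0,\ldots,L-1$, where $1\leq L<w$ and
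    $\Phi(w,L)$ holds.
  \item[(ii)] If $w$ is large enough, $L^{c+1}\leq w$, and $\Phi(w,L)$
    holds, then there is a certificate with shift $w$ and $L$ starred
    positions.
  \end{itemize}
\end{lemma}

\begin{proof}
  Give the symbols three flags, \emph{top}, \emph{left} and
  \emph{second}, and let $R$ enforce these rules:
  \begin{itemize}
  \item a symbol is initial exactly when it is both top and left;
  \item if $u(t+1)$ is top but not initial, then $u(t)$ is top;
  \item $u(t+1)$ is second exactly when $u(t)$ is top and $u(t+1)$ is
    not;
  \item if $u(t)$ is initial, then $u(t+w)$ is second;
  \item $u(t)$ is left exactly when $u(t+w)$ is left.
  \end{itemize}
  By the first four rules, $w\geq1$ and the top positions are
  $0,\ldots,w-1$. By the last, the left positions form a union of
  residue classes modulo $\gcd(w,T)$. As $0$ is the only left position
  below $w$, it follows that $w$ divides $T$ and that the left
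  positions are the multiples of $w$. Cutting $u$ into rows of length
  $w$ therefore gives a rectangle. Its four sides can be recognised
  from the flags, and $R$ can impose any rule on its $2\times2$
  subsquares.

  What remains is the standard simulation of a machine by tiles; see
  for example \cite{Ro71}. We use four tracks. The first carries a
  diagonal from corner to corner, which forces the rectangle to be a
  square. The second holds in each row a binary number without leading
  zeros, together with carry bits. The number drops by one from each
  row to the next and is $1$ in the last row, so it is $w$ in the top
  row. The third puts stars on a non-empty proper prefix of the top
  row and nowhere else. The fourth holds successive configurations of
  the machine, one per row. The machine takes its input from the
  second and third tracks of the top row, must stay inside the square,
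  and must have accepted by the last row. This gives (i). Under the
  hypotheses of (ii) the machine accepts in $o(w)$ steps, so its run
  fits in the square.
\end{proof}

\section{Two classes of sets of patterns}\label{classes}

\begin{definition}
  A finite set $P$ of patterns is of \emph{class one} if there is a
  periodic infinite word $z$ of integers such that every permutation
  refining a prefix of $z$ avoids $P$. Otherwise $P$ is of \emph{class
  two}.
\end{definition}

\begin{proposition}\label{one}
  If $P$ is of class one, then $\gamma_P(n)\asymp n$.
\end{proposition}

\begin{proof}
  If $z$ has $q$ different letters, then
  $n!/q^n\leq|\sym_n(P)|\leq n!$ by \eqref{refine}.
\end{proof}

\begin{example}
  The word $121212\cdots$ shows that $\{abc\}$ is of class one. The
  set $\{a\dd bc\}$ is of class two, since $B_n^{1/n}=o(n)$.
\end{example}

\section{Permutations avoiding a set of class two}

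Fix a set $P$ of class two and of width at most $d$, where $d\geq2$.
Let $\ell$ be the largest number of letters in a member of $P$, and
put $M=2\ell$ and $D=M^{d+1}$. Let $n$ be large, let $q=M^J$ be the
largest power of $M$ with $q^{d+1}\leq n$, and let
$Q=\{0,\ldots,q-1\}$.

For $0\leq j\leq J$, a \emph{$j$-cube} is a product of $d+1$ intervals
of the form $[kM^{-j},(k+1)M^{-j})$, with $0\leq k<M^j$ an integer.
For $j<J$ it is the union of $D$ cubes of the next level, its
\emph{children}. We identify the set of $J$-cubes with $Q^{d+1}$. Each
$J$-cube has $J$ \emph{ancestors}, one for each $j<J$.

Let $\xi=\xi_1\cdots\xi_n$ be a word of distinct numbers from $[0,1)$.
Its \emph{windows} are the points
$$W_i=\Bigl(\frac{i-1}{n},\xi_i,\ldots,\xi_{i+d-1}\Bigr),
  \qquad 1\leq i\leq n-d+1.$$
Let $\Omega$ be the set of $J$-cubes containing a window. For $j<J$,
call a $j$-cube \emph{full} if each of its children contains a member
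of $\Omega$. Call a member of $\Omega$ \emph{bad} if at least $J/\ell$
of its ancestors are not full, and \emph{good} otherwise. These
notions depend only on $\Omega$.

The first lemma is a discrete form of the fact that mean porous sets
have less than full dimension; see Koskela and Rohde \cite{KoRo97}.

\begin{lemma}\label{porous}
  Define $\delta>0$ by $M^{-\delta}=(1-1/D)^{1/\ell}$. There are at
  most $q^{d+1-\delta}$ bad cubes.
\end{lemma}

\begin{proof}
  Start at the $0$-cube and move $J$ times to a child, chosen
  uniformly among those that contain a member of $\Omega$. At a cube
  that is not full there are at most $D-1$ choices. So each bad cube
  is reached with probability at least
  $D^{-J}(1-1/D)^{-J/\ell}=q^{-(d+1-\delta)}$.
\end{proof}

For $\tau\in Q$, let $\Gamma_\tau$ be the directed graph on $Q^{d-1}$
with an edge from $y_1\cdots y_{d-1}$ to $y_2\cdots y_d$ whenever
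$(\tau,y_1,\ldots,y_d)$ is a good cube.

\begin{lemma}\label{acyclic}
  If $\xi$ avoids $P$, then no $\Gamma_\tau$ has a loop or a directed
  cycle.
\end{lemma}

\begin{proof}
  A loop or cycle spells a periodic infinite word $z$ such that the
  cube $c_i=(\tau,z_i,\ldots,z_{i+d-1})$ is good for every $i$. Since
  $P$ is of class two, some permutation refining a prefix of $z$ has a
  $p$-subword with $p\in P$. Let its blocks begin at the positions
  $i_1<\cdots<i_m$, where $m\leq\ell$. Each $c_{i_k}$ has fewer than
  $J/\ell$ ancestors that are not full. Hence there is a $j<J$ such
  that the $j$-cubes $C_1,\ldots,C_m$ containing
  $c_{i_1},\ldots,c_{i_m}$ are all full.

  A child of $C_k$ is specified by one digit from $\{0,\ldots,M-1\}$
  for each coordinate. Take the digit $2k-1$ in the first coordinate.
  In a coordinate that corresponds to a letter of the $k$th block of
  $p$, take the rank of that letter in $p$. Take the other digits to
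  be $0$. This child contains a window of $\xi$, say $W_{s_k}$.

  The cubes $C_k$ have the same first side, so
  $s_{k+1}-s_k>n/q\geq d$. The chosen windows therefore occupy
  disjoint segments of $\xi$, in the right order. Match the $k$th
  block of $p$ to the letters of $\xi$ starting at position $s_k$. Two
  letters of $p$ with ranks $\rho<\rho'$ were matched in $z$ to
  letters $y\leq y'$. If the corresponding sides of the $j$-cubes
  differ, then the first lies below the second. If they coincide, then
  the digits $\rho<\rho'$ decide the order. In both cases the two
  letters of $\xi$ compare as in $p$. So $\xi$ contains $p$, a
  contradiction.
\end{proof}

\begin{proposition}\label{two}
  If $P$ is of class two and of width at most $d$, where $d\geq2$,
  then $\gamma_P(n)=O(n/(\log n)^{1/(d-1)})$.
\end{proposition}

\begin{proof}
  Choose $\xi$ uniformly from $[0,1)^n$. It avoids $P$ with
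  probability $|\sym_n(P)|/n!$. Put $y_i=\lfloor q\xi_i\rfloor$ and
  $\tau_i=\lfloor q(i-1)/n\rfloor$, so that $W_i$ lies in the cube
  $(\tau_i,y_i,\ldots,y_{i+d-1})$. Let $I$ be the set of $i$ for which
  this cube is bad. There are at most $4^n$ pairs $(\Omega,I)$. Fix a
  pair that arises from some $P$-avoiding word, and let $b=|I|$. From
  now on good cubes, bad cubes and the graphs $\Gamma_\tau$ refer to
  this fixed $\Omega$. We describe two independent events that both
  hold whenever $\xi$ gives rise to $(\Omega,I)$.

  Choose $I'\subseteq I$ of size $b'\geq b/d$ inside one residue class
  modulo $d$. The first event is that $W_i$ lies in a bad cube for
  every $i\in I'$. Let $\beta_\tau$ be the proportion of $y\in Q^d$
  for which $(\tau,y)$ is bad. The windows in question occupy disjoint
  segments, so the event has probability
  $\prod_{i\in I'}\beta_{\tau_i}$. Each $\tau$ equals $\tau_i$ for at
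  most $2n/q$ indices $i$, so Lemma~\ref{porous} gives
  $\sum_{i\in I'}\beta_{\tau_i}\leq2nq^{-\delta}$. By the inequality
  of arithmetic and geometric means, the probability is at most
  \begin{equation}\label{first}
    (2n/b')^{b'}q^{-\delta b'}\leq e^nq^{-\delta b/d}.
  \end{equation}
  The final bound is also valid when $b=0$.

  For the second event, use Lemma~\ref{acyclic} to fix, for each
  $\tau$, a linear order on $Q^{d-1}$ in which all edges of
  $\Gamma_\tau$ go upwards. Let $m=\lfloor n/(d-1)\rfloor$, and divide
  $y_1\cdots y_{m(d-1)}$ into segments $Y_1,\ldots,Y_m$ of length
  $d-1$. Make a cut between $Y_j$ and $Y_{j+1}$ if some position of
  $Y_j$ belongs to $I$, or if $\tau_i$ takes different values at the
  first positions of $Y_j$ and $Y_{j+1}$. This produces at most $b+q$
  pieces. Where there is no cut, the $d-1$ windows starting in $Y_j$
  give a path from $Y_j$ to $Y_{j+1}$ in $\Gamma_\tau$, and $\tau$ is
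  the same throughout the piece. So each piece is strictly increasing
  in one of the fixed orders.

  Now discard every $Y_j$ that shares a position with some $W_i$,
  $i\in I$. At most $2b$ are discarded. The second event is that what
  is left of each piece is strictly increasing. It involves none of
  the letters in the first event, so the two are independent. If the
  pieces are left with $m_1,m_2,\ldots$ terms, then for every
  $\lambda\geq1$ its probability is at most
  \begin{equation}\label{second}
    \prod_k\frac1{m_k!}\leq\prod_k\frac{e^\lambda}{\lambda^{m_k}}
    \leq e^{\lambda(b+q)}\lambda^{2b-m}
    \leq e^{3\lambda b+\lambda q}\lambda^{-m}.
  \end{equation}

  Take $\lambda=\delta\ln q/(3d)$. Then the terms containing $b$
  cancel in the product of \eqref{first} and \eqref{second}. Summing
  over the pairs $(\Omega,I)$ we get
  $$|\sym_n(P)|/n!\leq4^ne^{n+\lambda q}\lambda^{-m}.$$
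  Since $\lambda\asymp\log n$ and $\lambda q=o(n)$, the result follows
  on taking $n$th roots.
\end{proof}

\begin{proposition}\label{sharp}
  For every $d\geq2$ there is a finite set $P$ of width $d$ with
  $\gamma_P(n)\asymp n/(\log n)^{1/(d-1)}$.
\end{proposition}

\begin{proof}
  For $d=2$ take $\{a\dd bc\}$. For $d\geq3$ put $k=d-1$, and let $P$
  consist of
  \begin{itemize}
  \item[(a)] the patterns with $d$ letters and no dash that do not
    have exactly one descent;
  \item[(b)] the patterns $x_0\dd x_1\cdots x_d$ with
    $x_0<x_1<\cdots<x_{d-1}$ and $x_1<x_d<x_{d-1}$.
  \end{itemize}
  Let $\pi\in\sym_n(P)$, with $n\geq d$. By (a), the descents of $\pi$
  are the elements of $[n-1]$ in one residue class modulo $k$. The
  positions in the next residue class carry a subword of length
  $m=n/k+O(1)$, and by (b) this subword avoids $(a\dd bc)$. So each of
  the $k$ classes accounts for at most $n!\,B_m/m!$ permutations.

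  Conversely, let $\pi$ refine a prefix of
  $12\cdots k\,12\cdots k\cdots$, and suppose that its subword in the
  positions congruent to $1$ modulo $k$ avoids $(a\dd bc)$. Then $\pi$
  avoids the patterns in (a). It also avoids those in (b), because
  $x_1$, $x_d$, and hence also $x_0$, could only be matched to letters
  of that subword. By \eqref{refine} there are at least
  $k^{-n}n!\,B_m/m!$ such $\pi$, where $m=\lceil n/k\rceil$. In both
  bounds $(B_m/m!)^{1/n}\asymp(\log n)^{-1/k}$.
\end{proof}

Propositions~\ref{one}, \ref{two} and \ref{sharp} prove
Theorem~\ref{gap}, and with it the necessity of the condition in
Theorem~\ref{main}.

\section{Permutations avoiding a set of prescribed growth}

In Claesson's bijection for $(a\dd cb)$, a set partition with $k$
parts becomes a permutation made of $k$ increasing segments. There are
at most $k^n$ permutations of this shape. We shall construct a set of
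patterns whose avoiders are made of nearly increasing segments, called
sweeps. The way the sweeps interleave encodes a computation, and the
computation limits their number to $O(g(n))$.

Fix an integer $r\geq1$ and two properties $\Phi$ and $\Psi$ as in
Lemma~\ref{cert}, with corresponding pairs $(\Sigma,R)$ and
$(\Sigma',R')$. Constants below may depend on these data. A
\emph{colour} consists of a flag \emph{opening}, a \emph{phase}
$\varphi\in\{0,\ldots,2r+1\}$, a symbol $u\in\Sigma$ and a symbol
$v\in\Sigma'$. Number the colours $3,4,\ldots,K$.

A \emph{run} of a permutation is a maximal decreasing segment. It is
\emph{inner} if it is neither the first nor the last run, and
\emph{long} if it has at least three letters. Our first condition is
this.
\begin{itemize}
\item[(C1)] Every run has at most $K$ letters, every inner run has at
  least two, and among any $2r+2$ consecutive inner runs exactly one
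  is long.
\end{itemize}
A \emph{cell} is a sequence of $2r+2$ consecutive inner runs, the
first of which is long. Under (C1) the cells follow one another
without gaps, and they cover all but a bounded number of letters at
each end. The cell after $A$, if there is one, is denoted $A'$. The
length of the long run gives $A$ a colour, so we can speak of
$\varphi(A)$, $u(A)$ and $v(A)$, and of $A$ being opening. Denote the
last letters of the runs of $A$ by
$$x(A),\;p_0(A),\ldots,p_{r-1}(A),\;q_0(A),\ldots,q_{r-1}(A),\;s(A).$$
The first of these is the \emph{marker} of $A$ and the others are its
\emph{pointers}. The remaining letters of $A$ are \emph{fillers}.

Cutting the sequence of cells before each opening cell divides it into
\emph{sweeps}. A sweep is \emph{complete} if it begins with an opening
cell and is followed by another cell. Only the first and the last
sweep can be incomplete. In the conditions below, each clause is
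required whenever the cells it mentions exist.
\begin{itemize}
\item[(C2)] If $A'$ is not opening, then $x(A)<x(A')$, every filler of
  $A$ is smaller than every filler of $A'$, and
  $\varphi(A)\leq\varphi(A')$. If moreover $\varphi(A)=\varphi(A')$,
  then each pointer of $A$ is smaller than the corresponding pointer
  of $A'$.
\end{itemize}
A cell and its colour can be recognised from the segment formed by the
cell and one more letter on each side. Hence (C1) and (C2) together
are elementary.

\begin{lemma}\label{count}
  There is a constant $\kappa$ such that, for all $k\geq1$, at most
  $(\kappa k)^n$ permutations of $[n]$ satisfy \textup{(C1)} and
  \textup{(C2)} and have at most $k$ sweeps.
\end{lemma}

\begin{proof}
  The sweeps and the two ends divide such a permutation into at most
  $k+2$ segments. By (C2), each segment splits into at most $\kappa_0$
  increasing subwords, for a constant $\kappa_0$. Label these subwords
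  from $[\kappa_0]$. The permutation is determined by the division
  points, the label at each position, and the segment and label of
  each value. This gives at most $2^n\kappa_0^n((k+2)\kappa_0)^n$
  possibilities.
\end{proof}

The markers of a complete sweep $S=C_0C_1\cdots C_{h-1}$ serve as a
ruler. The \emph{level} of a pointer $z$ with respect to $S$ is
$$[z]=|\{j: 1\leq j<h,\ x(C_j)<z\}|,$$
regarded as an element of $\Z_h$. The \emph{address} of a cell $A$ is
$\adr(A)=\sum_{i=0}^{r-1}e_ih^i\in\Z_{h^r}$, where the digits
$e_i\in\{0,\ldots,h-1\}$ are given modulo $h$ by
$$e_0=[p_0(A)],\qquad e_i=[p_i(A)]-[p_0(A)]\quad(i\geq1).$$
The \emph{target} $\tar(A)$ is defined in the same way from the
$q_i(A)$. The remaining conditions refer to these levels.
\begin{itemize}
\item[(C3)] A cell $A$ is opening exactly when $[p_0(A)]=0$. Moreover
  $\adr(A')=\adr(A)+1$, $\tar(A')=\tar(A)+1$ and $[s(A')]=[s(A)]+1$.
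\item[(C4)] The symbol $u(A)$ is initial exactly when $\adr(A)=0$. If
  $\adr(A)=\adr(B)$, then $u(A)=u(B)$. If $\tar(A)=\adr(B)$, then
  $$\bigl(u(A),u(A'),u(B),u(B')\bigr)\in R.$$
  The same three clauses hold with $v$, $R'$, $[p_0]$, $[s]$ in place
  of $u$, $R$, $\adr$, $\tar$.
\item[(C5)] Let $A$ and $B$ have the same address, with $A$ to the
  left of $B$. If the address is $0$, then $x(A)<x(B)$. If $u(A)$ is
  starred and $u(A')$ is not, then $x(A')>x(B')$. If $u(A)$ is
  starred, then no cell $C$ with that address to the right of $B$
  satisfies both
  $$x(A)<x(B)<x(C)\quad\text{and}\quad x(A')>x(B')>x(C').$$
\end{itemize}

These conditions mention a whole sweep, so they are not elementary as
they stand. We get around this by using permutations in which all the
rulers agree.

\begin{definition}
  Number the cells of a permutation satisfying (C1) by $0,1,2,\ldots$
  from the left. The permutation is \emph{aligned} if there are an
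  integer $h\geq 1$ and sets of values $X_0<Z_0<\cdots<X_{h-1}<Z_{h-1}$
  such that cell $t$ is opening exactly when $h$ divides $t$, the
  marker of cell $t$ lies in $X_{t\bmod h}$, and every pointer lies in
  some $Z_j$. For an aligned permutation, (C3)--(C5) are understood
  with $[z]=j$ for $z\in Z_j$.
\end{definition}

\begin{lemma}\label{patterns}
  One can construct a finite set $P=P(r,\Phi,\Psi)$ of patterns with
  the following properties.
  \begin{itemize}
  \item[(i)] Every $P$-avoiding permutation satisfies \textup{(C1)}
    and \textup{(C2)}, and satisfies \textup{(C3)--(C5)} with respect
    to each of its complete sweeps.
  \item[(ii)] Every aligned permutation satisfying \textup{(C1)--(C5)}
    avoids $P$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Call a statement about pointers \emph{basic} if it has the form
  $[z]=0$, or the form $[\tilde z]=[z]+i$ with $i\in\{0,1,2\}$. An
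  address is zero exactly when its $r$ levels are zero, and two
  addresses or targets agree exactly when their levels agree. By the
  rule for carrying, $\adr(A')=\adr(A)+1$ says that for $0\leq i<r$
  $$[p_i(A')]=[p_i(A)]+
  \begin{cases}
    2&\text{if }i\geq1\text{ and }[p_0(A')]=\cdots=[p_{i-1}(A')]=0,\\
    1&\text{otherwise,}
  \end{cases}
  $$
  and likewise for targets. So each clause of (C3)--(C5) concerns at
  most six cells, and its truth is determined by the type of their
  configuration and by a bounded number of basic statements.

  Let $C$ be a cell such that $C'$ exists. Say that a pointer $z$
  \emph{hits} $C$ if
  $$\bigl(C\text{ is opening or }x(C)<z\bigr)\quad\text{and}\quad
    \bigl(C'\text{ is opening or }z<x(C')\bigr).$$
  Say that a cell $E$ \emph{follows} $C$ if $E=C'$, or if both $E$ and
  $C'$ are opening. A \emph{reading} of $[z]=0$ is a cell hit by $z$;
  its outcome is ``true'' if that cell is opening and ``false''
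  otherwise. A reading of $[\tilde z]=[z]+i$ is a sequence of cells
  $E_0,\ldots,E_i$ with successors, each following the one before,
  such that $z$ hits $E_0$; its outcome is ``true'' if $\tilde z$ hits
  $E_i$ and ``false'' otherwise.

  Let $P$ express (C1) and (C2). For each clause of (C3)--(C5), let it
  also forbid the configurations that consist of the cells in the
  clause and one reading of each basic statement involved, whenever
  the outcomes make the clause false. Here each cell of a reading is
  taken with its successor, and every cell with one more letter on
  each side. These configurations have bounded size, and their types
  determine the outcomes. So the condition is elementary.

  Suppose that (C1) and (C2) hold and that $S=C_0\cdots C_{h-1}$ is
  complete. Then $z$ hits $C_j$ exactly when $[z]=j$, and
  $C_{(j+1)\bmod h}$ follows $C_j$. Hence every basic statement has a
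  reading in $S$ whose outcome is its truth value with respect to $S$.
  A false clause would therefore give a forbidden configuration. This
  proves (i).

  In an aligned permutation, $z$ hits a cell $t$ that has a successor
  exactly when $[z]\equiv t\pmod h$, and a cell following cell $t$ has
  a number congruent to $t+1$. So the outcome of every reading is
  correct, which proves (ii).
\end{proof}

The next two lemmas bound $|\sym_n(P)|$ from both sides. The purpose
of (C5) is to exploit the familiar fact that $L$ riffle shuffles can
reverse a deck of $2^L$ cards, but not a larger one.

\begin{lemma}\label{upper}
  Suppose that $\pi$ avoids $P(r,\Phi,\Psi)$, has $N$ cells, and has a
  complete sweep of $h$ cells. Put $T=h^r$.
  \begin{itemize}
  \item[(i)] There are at most $N/h+2$ sweeps, $h$ is a square, and
    $\Psi(\sqrt h,L)$ holds for some $L$.
  \item[(ii)] If $N>T$, then there is an $L$ such that
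    $\Phi(\sqrt T,L)$ holds and $N\leq2^{L+1}T$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Take levels with respect to the given sweep. By (C3), exactly every
  $h$th cell is opening, which bounds the number of sweeps. Also,
  $[s(A)]-[p_0(A)]$ is the same for all cells $A$. The cells of the
  complete sweep have successors and take every value of $[p_0]$. So
  by (C4) the map $[p_0(A)]\mapsto v(A)$ is a certificate of length
  $h$ for $(\Sigma',R')$. Lemma~\ref{cert} now gives (i).

  If $N>T$, then the first $T$ cells have successors and take every
  address. As before, $\adr(A)\mapsto u(A)$ is a certificate of length
  $T$. Its starred positions are $0,\ldots,L-1$, where
  $1\leq L<\sqrt T$ and $\Phi(\sqrt T,L)$ holds.

  Call $T$ consecutive cells with addresses $0,\ldots,T-1$ a
  \emph{thread}. Suppose that there are $k$ threads, and let $x_t(i)$
  be the marker with address $t$ in the $i$th thread from the left. By
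  (C5), $x_0$ is increasing and $x_L$ is decreasing. Suppose that
  $t<L$ and that $x_t$ is increasing on some set of threads. By (C5),
  $x_{t+1}$ has no decreasing subword of length three on this set. It
  is thus a union of two increasing subwords, and so is increasing on
  at least half of the set. It follows that $x_L$ is increasing on a
  set of at least $k/2^L$ threads. Hence $k\leq2^L$, and
  $N\leq(k+2)T\leq2^{L+1}T$.
\end{proof}

\begin{lemma}\label{lower}
  Let $T=h^r$. Suppose that $(\Sigma',R')$ has a certificate $v$ of
  length $h$, and that $(\Sigma,R)$ has a certificate $u$ of length
  $T$ with $L$ starred positions. Then for $n\leq2^{L+1}T$,
  $$|\sym_n(P(r,\Phi,\Psi))|\geq\frac{n!}{(2(K+2)h)^n}.$$
\end{lemma}

\begin{proof}
  Let $w$ and $w'$ be the shifts of $u$ and $v$. We define an infinite
  word over the $(K+2)h$ letters
  $$\mathsf x_0<\mathsf z_0<\cdots<\mathsf x_{h-1}<\mathsf z_{h-1}
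    <\mathsf f_{0,1}<\cdots<\mathsf f_{0,K}<\mathsf f_{1,1}<\cdots
    <\mathsf f_{h-1,K}.$$
  It consists of the letter $\mathsf x_0$ followed by cells
  $t=0,1,2,\ldots$, built as follows. Put $j=t\bmod h$. The marker of
  cell $t$ is $\mathsf x_j$. Its pointers are letters $\mathsf z_i$,
  with the levels $i$ chosen so that $\adr=t$, $\tar=t+w$ and
  $[s]=t+w'$. A run of length $m$ in this cell is
  $\mathsf f_{j,m-1}\cdots\mathsf f_{j,1}$ followed by its marker or
  pointer. The cell is opening exactly when $j=0$, and it carries the
  symbols $u(t)$ and $v(t)$.

  It remains to choose the phases. In each of the $h-1$ steps within a
  sweep, the level of a given pointer advances by $1$ or $2$ modulo
  $h$, and it advances by $2$ at most once. So it wraps around at most
  once, and at all other steps it increases as an element of
  $\{0,\ldots,h-1\}$. Let the phase of a cell be the number of
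  pointers that have wrapped around since the start of its sweep.

  Every permutation refining the first $n$ letters of this word is
  aligned and satisfies (C1)--(C4). Each cell has more than two
  letters, so the cells of such a permutation have numbers $iT+t$ with
  $0\leq t<T$ and $0\leq i<2^L$. Let $i^{(t)}$ be the result of
  flipping the $t$ lowest binary digits of $i$. For each $t\leq L$ we
  require the markers of the cells $iT+t$ to be ordered as the numbers
  $i^{(t)}$. We have $i^{(0)}=i$ and $i^{(L)}=2^L-1-i$. Moreover
  $i^{(t+1)}=i^{(t)}\pm2^t$, so among any three values of $i$ there
  are two that keep their order from $t$ to $t+1$. Our requirement
  therefore implies (C5).

  Let $k$ be the number of cells with address $0$; we may assume
  $k\geq1$. Then $k\leq2^L$ and $(k-1)T\leq n$. We have prescribed the
  order on $L+1$ disjoint sets of at most $k$ positions, each set
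  carrying a single letter of the word. The proportion of refinements
  that meet the requirement is thus at least
  $$(k!)^{-(L+1)}\geq2^{-(k-1)L(L+1)}\geq2^{-(k-1)T}\geq2^{-n},$$
  where we used $L<w=\sqrt T$. The result follows from \eqref{refine}
  and Lemma~\ref{patterns}(ii).
\end{proof}

\begin{proposition}\label{realise}
  Let $g$ be regular, and suppose that
  $g(n)=O(n/(\log n)^\varepsilon)$ for some $\varepsilon>0$. Then
  $\gamma_P\asymp g$ for some finite set $P$ of patterns.
\end{proposition}

\begin{proof}
  Replacing $g$ by $8g$, we may assume that $g\geq8$. Put
  $H(n)=n/g(n)$. Then $H$ is non-decreasing, $H(2n)=O(H(n))$,
  $H(n)\leq n/8$, and $(\log n)^\varepsilon=O(H(n))$. Let $G$ be as in
  the definition of regularity. For $r\geq1$ define the properties
  $$\Phi_r(w,L):\ w^{2/r}\,G(2^Lw^2)\geq2^Lw^2,\qquad
    \Psi_r(w,L):\ w^2\,G(w^{2r})\geq w^{2r}.$$
  The first becomes an inequality between integers when raised to the
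  $r$th power. So both can be decided in $O((L+\log w)^c)$ steps,
  where the implied constant depends on $r$ but $c$ does not. Let
  $P_r=P(r,\Phi_r,\Psi_r)$.

  We first show that $\gamma_{P_r}=O(g)$ for every $r$. By
  Lemma~\ref{count} it suffices to show that each $\pi\in\sym_n(P_r)$
  has $O(g(n))$ sweeps. If no sweep is complete, then there are at
  most two. Otherwise apply Lemma~\ref{upper}, and let $m=T$ if
  $N\leq T$, and $m=2^LT$ if $N>T$. In both cases $N\leq2m$. Also
  $hG(m)\geq m$, by $\Psi_r$ in the first case and by $\Phi_r$ in the
  second. Thus $H(m)=O(h)$. Since $n=O(N)=O(m)$, we get $H(n)=O(h)$,
  and the number of sweeps is at most $n/h+2=O(g(n))$.

  For the lower bound, fix $r$ with $\varepsilon r>2(c+1)$. Given a
  large $n$, let $h$ be the power of $4$ with $H(n)\leq h<4H(n)$. Then
  $h\leq n/2$, and $h$ tends to infinity with $n$. Let $\rho=r$ if
  $h^r\leq n/2$, and $\rho=1$ otherwise. Put
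  $$T=h^\rho,\qquad w=\sqrt T,\qquad L=\lfloor\log(n/T)\rfloor,$$
  so that $L\geq1$ and $2^LT\leq n<2^{L+1}T$. In the first case
  $w\geq H(n)^{r/2}$, and in the second $w>(n/2)^{1/(2r)}$. Either way
  $w\geq(\log n)^{c+1}\geq L^{c+1}$ for large $n$.

  For every $m\leq n$ we have $hG(m)\geq H(m)g(m)=m$. Taking $m=2^LT$
  and $m=T$ shows that $\Phi_\rho(w,L)$ and $\Psi_\rho(\sqrt h,1)$
  hold. By Lemma~\ref{cert}(ii) the certificates needed in
  Lemma~\ref{lower} exist. Hence $\gamma_{P_\rho}(n)$ is at least a
  positive constant times $n/h$, and $n/h>g(n)/4$.

  Finally, use \eqref{union} to choose $P$ with
  $\sym_n(P)=\sym_n(P_1)\cup\sym_n(P_r)$ for all $n$. Then
  $\gamma_P\asymp g$.
\end{proof}

Since $\gamma_{\{abc\}}(n)\asymp n$, this completes the proof of
Theorem~\ref{main}.

\begin{example}\label{slopes}
  Let $\beta_1,\beta_2,\ldots$ be rationals with
  $0\leq\beta_j\leq1-1/j$, such that $\beta_j$ can be computed in time
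  polynomial in $j$. Put $g(1)=1$, and let $\log g(n)$ be the
  piecewise linear function of $\log n$ with slope $\beta_j$ on
  $[j-1,j]$. Then $g$ is regular. Summing the harmonic series gives
  $n/g(n)\geq(\log n)^{\ln2}$, so $\gamma_P\asymp g$ for some finite
  $P$.
\end{example}

The next result is an analogue of Meyerovitch's theorem \cite{Me11} on
entropy dimensions.

\begin{corollary}
  Two real numbers are the lower and upper limits of
  $\log|\sym_n(P)|/\log n!$ for some finite $P$, with $\sym_n(P)$
  never empty, if and only if they are the lower and upper limits of a
  computable sequence of rationals in $[0,1]$. In particular,
  $$|\sym_n(P)|=(n!)^{\alpha+o(1)}$$
  for some finite $P$ if and only if $\alpha\in[0,1]$ is the limit of
  a computable sequence of rationals.
\end{corollary}

\begin{proof}
  The quotient lies in $[0,1]$ and can be computed to within $1/n$,
  which proves necessity. Conversely, let a machine print rationals
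  $\alpha_1,\alpha_2,\ldots$ from $[0,1]$, finishing $\alpha_i$ at
  step $t_i$. By letting it idle we may assume that $t_{i+1}>it_i$.
  Put $\beta_j=(1-1/j)\alpha_i$ for $t_i\leq j<t_{i+1}$, and
  $\beta_j=0$ for $j<t_1$. For the set $P$ of Example~\ref{slopes},
  $$\frac{\log|\sym_n(P)|}{\log n!}
    =\frac{\beta_1+\cdots+\beta_j}{j}+o(1),
    \qquad j=\lfloor\log n\rfloor.$$
  All limit points of these averages lie between $\liminf\alpha_i$ and
  $\limsup\alpha_i$, and the average at $j=t_{i+1}-1$ is
  $\alpha_i+o(1)$.
\end{proof}

\begin{corollary}
  Let $f$ be a computable, non-decreasing and unbounded function on
  the positive integers, with positive integer values. There is a
  finite set $P$ with $\gamma_P(n)\to\infty$ and
  $\gamma_P(n)=O(f(n))$.
\end{corollary}

\begin{proof}
  Let a machine compute $f(1),f(2),\ldots$ in turn. It records $f(1)$,
  and after that every value that is at least twice the one last
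  recorded. In Example~\ref{slopes}, take $\beta_j=1/2$ if $j\geq2$
  and a value is recorded at step $j$, and $\beta_j=0$ otherwise. Then
  $g(n)\to\infty$. If $k$ values are recorded in the first $j$ steps,
  then $f(j)\geq2^{k-1}$. Hence $g(n)\leq2f(n)$.
\end{proof}

\begin{porism}
  From a Turing machine one can construct a finite set $P$ of patterns
  such that $\gamma_P(n)\asymp n$ if the machine halts, and $\gamma_P$
  is bounded if it does not. Hence it is undecidable whether a finite
  set of generalised patterns obeys the Stanley--Wilf bound, and also
  whether it is of class one.
\end{porism}

\begin{proof}
  Let $\Phi(w,L)$ and $\Psi(w,L)$ both say that the machine halts
  within $\log w$ steps. Construct $P$ as in Lemma~\ref{patterns} with
  $r=1$, but leave out (C5). The proof of Lemma~\ref{upper}(i) does
  not use (C5). So if the machine never halts, then no $P$-avoiding
  permutation has a complete sweep, and $\gamma_P$ is bounded by
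  Lemma~\ref{count}. If the machine halts, then certificates of some
  fixed length $h$ exist. In the proof of Lemma~\ref{lower} the bound
  on $n$ was needed only for (C5), so
  $|\sym_n(P)|\geq n!/((K+2)h)^n$ for all $n$. In that case $P$ is of
  class one by Proposition~\ref{two}.
\end{proof}

\end{document}
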